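\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\LP}{\mathrm{LP}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Links and Poincar\'e inequalities]{On the link of definable sets satisfying a Poincar\'e inequality}
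\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mendes and Sampaio proved that a closed subanalytic germ with connected link is Lipschitz normally embedded (LNE) exactly when its links are uniformly LNE. The LNE property is the case $p=\infty$ of the scale-invariant $L^p$ Poincar\'e inequality. We prove a link criterion for this inequality, for every $p\in[1,\infty]$ and every closed germ definable in a polynomially bounded o-minimal structure, with no assumption of connectedness or doubling. For finite $p$ the criterion fails in every other o-minimal structure. For germs of pure dimension with doubling volume and connected link, we prove a link criterion in all o-minimal structures when $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X\subset\R^n$ is a closed set definable in an o-minimal structure on the real field (for instance, a compact subanalytic set), and $0$ is a non-isolated point of $X$. Besides the Euclidean distance, $X$ carries the inner distance $d_X$, obtained by minimizing the length of paths in $X$. Following Birbrair and Mostowski \cite{BM}, $X$ is \emph{Lipschitz normally embedded} (LNE) if $d_X(x,y)\le C|x-y|$ for some $C$. It is \emph{LNE at $0$} if its intersection with some neighbourhood of $0$ is LNE. It is \emph{LLNE at $0$} if the links $X_t=\{x\in X;\,|x|=t\}$ are LNE with a single constant for all small $t>0$. When the link is connected, the following is known.
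\begin{itemize}
\item Subanalytic sets: Mendes and Sampaio \cite[Theorem 3.1]{MS} proved that $X$ is LNE at $0$ if and only if it is LLNE at $0$.
\item O-minimal structures: Nguyen \cite{Ng} extended this to all definable sets, and to the levels of any definable Lipschitz function comparable to $|x|$.
\item Inner distances: Sampaio \cite{Sa} proved that $d_{X_t}$ and $d_X$ are uniformly equivalent on $X_t$, at a point and at infinity.
\end{itemize}

These results concern the existence of one short path between two points. Analysis on singular spaces needs many such paths, and this is expressed by a Poincar\'e inequality. For a closed definable set $Y$, let $Y^{[k]}$ be the set of points where $Y$ has local dimension $k$. Put $\mu_Y=\sum_k\HH^k|_{Y^{[k]}}$. This measure has support $Y$, and it is the usual volume if $Y$ has pure dimension. For a Lipschitz function $u$ on $Y$, let
\[
|\nabla u|(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{|y-x|},
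\]
with value $0$ at isolated points. For $1\le p\le\infty$, $x\in Y$ and $r>0$, consider the inequality
\begin{equation}\label{PI}
\inf_{c\in\R}\|u-c\|_{L^p(Y\cap B(x,r))}\le Cr\,\|\nabla u\|_{L^p(Y\cap B(x,Cr))}\quad\text{for all Lipschitz }u.
\end{equation}
The balls are Euclidean, the measure is $\mu_Y$, and $L^\infty$ stands for the supremum norm.

We say that $X$ is \emph{$\PP_p$ at $0$} if \eqref{PI} holds for $Y=X$ with one constant $C$ whenever $|x|$ and $r$ are small. We say that $X$ is \emph{$\LP_p$ at $0$} if \eqref{PI} holds with one constant for all balls of $Y=X_t$ and all small $t$. For subanalytic sets, $\PP_\infty$ is LNE and $\LP_\infty$ is LLNE, and each $\PP_p$ implies LNE (Proposition \ref{lne}). The converse fails. Two $d$-planes meeting along a line, $d\ge3$, form an LNE set which is not $\PP_p$ for $p\le d-1$, since the line has zero $p$-capacity. So the theorem of \cite{MS} answers the case $p=\infty$ of the following question.

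\vspace{0.4cm}
\noindent{\bf Question 1.} Can the property $\PP_p$ be read off from the links?
\vspace{0.4cm}

We show that it can, for every $p$ and with no assumption on the germ. Write $\mu=\mu_X$ and $\sigma_t=\mu_{X_t}$.

\begin{customthm}{\ref*{main}}
Let $X$ be subanalytic or, more generally, definable in a polynomially bounded structure, and let $1\le p\le\infty$. Then $X$ is $\PP_p$ at $0$ if and only if there are $C\ge1$ and $\eta,\theta\in(0,1)$ such that for all small $t$:
\begin{itemize}
\item[(L1)] $X_t$ satisfies \eqref{PI} on all balls of radius $r\le\eta t$;
\item[(L2)] if $p<\infty$, then $\|u\|_{L^p(X_t)}\le Ct\|\nabla u\|_{L^p(X_t)}$ for all Lipschitz $u$ with
\[
\sigma_t(\{u\ne0\})\le\tfrac12\min\{\sigma_t(X_t),\,t^{\theta(p-1)}\}.
\]
\end{itemize}
\end{customthm}

Suppose that such a germ has pure dimension $d$ and connected link. It follows that $\PP_p$ and $\LP_p$ are equivalent for all $p\in[1,d]\cup\{\infty\}$ (Corollary \ref{cor}). For every $d\ge3$ this range is exact: one semialgebraic germ violates the equivalence for all $d<p<\infty$ (Example \ref{ex1}).

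The assumption on the structure is also exact. In contrast with Nguyen's theorem, the criterion fails for all finite $p$ in every o-minimal structure that is not polynomially bounded (Example \ref{ex2}). Our second result shows that doubling repairs this. We call $\mu$ \emph{doubling at $0$} if $\mu(B(x,2r))\le C\mu(B(x,r))$ whenever $x\in X$ and $|x|,r$ are small.

\begin{customthm}{\ref*{omin}}
Let $X$ be definable in any o-minimal structure, of pure dimension and with connected link. Assume that $\mu$ is doubling at $0$, and let $1<p<\infty$. Then $X$ is $\PP_p$ at $0$ if and only if it is $\LP_p$ at $0$.
\end{customthm}

We do not know whether this holds for $p=1$ outside the polynomially bounded case.

For doubling measures, \eqref{PI} is equivalent to the Poincar\'e inequality of Heinonen and Koskela \cite{HeK}; see \cite{HaK}. The relation between the case $p=\infty$ and short paths is familiar in that theory \cite{DJS}. A.~Valette and G.~Valette proved Poincar\'e inequalities on a whole bounded subanalytic domain \cite{VV1}, and uniform ones in definable families of domains \cite{VV2}. Mosca \cite{Mo} uses doubling and Poincar\'e inequalities on balls away from the singular point to study harmonic functions on cones and generalized horns. We know of no earlier necessary and sufficient link criterion for finite $p$.

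Theorem \ref{main} rests on Valette's Lipschitz conic structure \cite{V}, and on the division into remote and anchored balls of Grigor'yan and Saloff-Coste \cite{GS}. In Theorem \ref{omin} nearby links need not be bi-Lipschitz equivalent. There we compare their volumes by a variant of Steiner symmetrization, and then argue by compactness in the spirit of Bombieri and Giusti \cite{BG}.

Section \ref{prelim} collects the tools. Section \ref{results} contains the proofs of both theorems and ends with the two examples.

\section{Preliminaries}\label{prelim}

We write $f\lesssim g$ if $f\le Cg$ for some constant $C$, and $f\simeq g$ if also $g\lesssim f$. We put $B_r=B(0,r)$. The parameter $t>0$ is always small. Lipschitz functions on a subset are extended to Lipschitz functions on $\R^n$ without mention.

\subsection{The properties $\PP_p$ and $\LP_p$}
Put $\osc(u,E)=\inf_c\|u-c\|_{L^p(E)}$. The mean of $u$ on $E$ realizes this infimum up to a factor $2$. If $u$ vanishes on at least half of the measure of $E$, then
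\begin{equation}\label{half}
\|u\|_{L^p(E)}\le3\osc(u,E).
\end{equation}
The function $|\nabla u|$ does not increase under restriction or truncation of $u$, and it bounds the derivative of $u$ along paths of unit speed. Bi-Lipschitz homeomorphisms change $|\nabla u|$ and $\mu_Y$ by bounded factors.

\begin{remark}[Products]\label{prod}
Let $E\subset E'$, and suppose that $\osc(v,E)\le a\|\nabla v\|_{L^p(E')}$ for all $v$. Then for every interval $I$ and every $u$,
\[
\osc(u,E\times I)\le(a+|I|)\,\|\nabla u\|_{L^p(E'\times I)}.
\]
Indeed, let $v(y)$ be the mean of $u(y,\cdot)$ on $I$. Then $\|u-v\|_p\le|I|\,\|\nabla u\|_p$ on $E\times I$, and $|\nabla v|(y)$ is at most the mean of $|\nabla u|(y,\cdot)$.
\end{remark}

\begin{remark}[Chains]\label{chain}
Let $E\subset Y$ be connected, of diameter at most $2t$. Suppose that \eqref{PI} holds on the balls of radius $\eta t$ centred on $E$. If $p<\infty$, suppose also that the balls of radius $\eta t/4$ centred on $E$ have comparable measures. Then $\osc(u,E)\lesssim t\|\nabla u\|_{L^p(E')}$, where $E'$ is the $C\eta t$-neighbourhood of $E$. To see this, cover $E$ by a bounded number of the smaller balls. If two of them meet, they lie in one of the larger balls, so \eqref{PI} bounds the difference of the two means of $u$. Any two of the smaller balls are joined by a chain of such steps.
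\end{remark}

\begin{remark}\label{split}
We say that $X$ satisfies (R) if, for some $C$ and $\eta$, it satisfies \eqref{PI} on all \emph{remote} balls, meaning those with $|x|$ small and $r\le\eta|x|$. If $r>\eta|x|$, then $B(x,r)\subset B_R\subset B(x,2R)$ for $R=(1+1/\eta)r$. So $X$ is $\PP_p$ at $0$ if and only if it satisfies (R) and
\begin{equation}\tag{A}\label{A}
\osc(u,X\cap B_R)\le CR\|\nabla u\|_{L^p(X\cap B_{CR})}\quad\text{for small }R.
\end{equation}
Likewise, $X$ is $\LP_p$ at $0$ if and only if it satisfies (L1) and
\begin{equation}\tag{G}\label{G}
\osc(u,X_t)\le Ct\|\nabla u\|_{L^p(X_t)}\quad\text{for small }t.
\end{equation}
\end{remark}

\subsection{L-regular cells}\label{cells}
We use the decomposition theorem of Kurdyka and Parusi\'nski \cite[Section 1]{KP}. The members of a definable family of bounded subsets of $\R^n$ can be partitioned, definably in the parameter, into a bounded number of \emph{L-regular cells}. In suitable orthonormal coordinates, such a cell $S$ is given by one condition for each $i\le n$, either
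\[
x_i=f_i(x_1,\dots,x_{i-1})\quad\text{or}\quad f_i(x_1,\dots,x_{i-1})<x_i<h_i(x_1,\dots,x_{i-1}).
\]
The functions $f_i<h_i$ are $C^1$ and Lipschitz, and $S$ is LNE, with constants depending only on $n$.

If $\dim S=k$, there are $k$ conditions of the second kind. The projection of $S$ to these $k$ coordinates is uniformly bi-Lipschitz onto its image. For each of them put $w_i=h_i-f_i$ and $\tau_i=(x_i-f_i)/w_i$. Then $\tau$ is a $C^1$ diffeomorphism from $S$ onto $(0,1)^k$. We call its inverse $\Phi$ the \emph{standard parametrization} of $S$. For some $M=M(n)$, the function $w_i$ is $M$-Lipschitz, it does not depend on $\tau_i$, and
\begin{equation}\label{param}
\Big|\frac{\partial\Phi}{\partial\tau_i}\Big|\le Mw_i,\qquad|\tau_i(x)-\tau_i(y)|\le M\frac{|x-y|}{w_i(x)}\quad(x,y\in S).
\end{equation}
The first bound follows by induction along the coordinates. The second holds because $\tau_iw_i$ and $w_i$ are Lipschitz.

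\subsection{Conic structure and volumes}
In this subsection the structure is polynomially bounded.

We recall the Lipschitz conic structure theorem. It is proved for subanalytic sets in \cite[Theorem 3.5]{V}, and the same proof applies in polynomially bounded structures, as recorded in the remark following its statement in \cite{VV1}. For small $\varepsilon$ there is a definable Lipschitz homeomorphism $H$ from the cone over $X_\varepsilon$ onto $X\cap\overline B_\varepsilon$, which preserves $|x|$ and is the identity on $X_\varepsilon$. Moreover, for $0<a\le1$, the map $r_a(x)=H(aH^{-1}(x))$ is $Ca$-Lipschitz and has a Lipschitz inverse.

For $x\ne0$ put $\pi_s(x)=H(sH^{-1}(x)/|x|)\in X_s$.

\begin{proposition}\label{conic}
\begin{itemize}
\item[(a)] The paths $s\mapsto\pi_s(x)$ are uniformly Lipschitz. For $s\le t$, the homeomorphism $\pi_s\colon X_t\to X_s$ is $Cs/t$-Lipschitz.
\item[(b)] For $0<\delta<1$, the map $(y,s)\mapsto\pi_s(y)$ is bi-Lipschitz from $X_t\times[\delta t,t/\delta]$ onto $X\cap\{\delta t\le|x|\le t/\delta\}$, with a constant independent of $t$.
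\item[(c)] Near $0$ we have $\mu\simeq\int\sigma_s\,ds$.
\end{itemize}
\end{proposition}

\begin{proof}
Item (a) holds because $H$ is Lipschitz and $\pi_s=r_{s/t}$ on $X_t$.

For $\delta^2\le a\le1$, the maps $r_a^{-1}=r_{\delta^2}^{-1}\circ r_{\delta^2/a}$ are uniformly Lipschitz. Hence so are the maps $\pi_s\colon X_{s'}\to X_s$ with $s,s'\in[\delta t,t/\delta]$. Together with (a), this shows that the map in (b) is Lipschitz. Its inverse is $x\mapsto(\pi_tx,|x|)$, and $|\pi_tx-\pi_tx'|\lesssim|x-\pi_{|x|}x'|\lesssim|x-x'|$.

Item (c) follows from (b) with $\delta=1/2$.
\end{proof}

\begin{proposition}\label{lne}
For every $p$ we have $\PP_p\Rightarrow\mathrm{LNE}\Rightarrow\PP_\infty$ and $\LP_p\Rightarrow\mathrm{LLNE}\Rightarrow\LP_\infty$ at $0$.
\end{proposition}

\begin{proof}
The second implication of each pair follows by integrating $|\nabla u|$ along paths.

For the first, let $Y$ be $X$ or $X_t$, let $x,y\in Y$ be near $0$, and put $r=2|x-y|$. Let $K$ be the component of $x$ in $Y\cap\overline B(x,Cr)$. Its indicator function is Lipschitz on this set and has zero gradient, so \eqref{PI} gives $y\in K$. The connected set $K$ is a union of a bounded number of closures of L-regular cells. Hence $d_Y(x,y)\lesssim|x-y|$.

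When $Y=X$, the path can be kept in $\overline B_t$, where $t=\max\{|x|,|y|\}$. Indeed, the retraction $z\mapsto\pi_{\min\{|z|,t\}}(z)$ is uniformly Lipschitz by Proposition \ref{conic}(a).
\end{proof}

For subanalytic sets the next statement follows from \cite{CLR}.

\begin{proposition}\label{vol}
Let $(E_t)$ be a bounded definable family of sets of dimension at most $k$. Then, for small $t$, either $\HH^k(E_t)=0$ or $\HH^k(E_t)\simeq t^a|\log t|^b$ with $b\ge0$.
\end{proposition}

\begin{proof}
By Subsection \ref{cells} we may assume that $E_t\subset\R^k$. Consider the functions comparable to a finite sum of products $f\prod_j\log g_j$, with $f\ge0$ and $g_j\ge2$ definable. A positive definable function of $t$ is comparable to a power of $t$. So it suffices to show that integration in the last variable $y$ sends bounded functions of this class with bounded support into the class.

The preparation theorem \cite{DS} gives a cell decomposition such that, on each cell, $f$ and the $g_j$ are comparable to functions of the form $a(x)|y-\vartheta(x)|^r$, with $a,\vartheta$ definable and $\vartheta$ common to all of them. We take $|y-\vartheta|$ as the new variable. We are left with finite integrals
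\[
\int_{\alpha(x)}^{\beta(x)}y^r\ell(y)\,dy,\qquad\ell(y)=\prod_j\log(a_j(x)y^{r_j}),
\]
where $0\le\alpha<\beta<\infty$ and each factor of $\ell$ is at least $\log2$. On the interval we have $\ell(y)\lesssim\ell(y')(1+|\log(y/y')|)^m$, where $m$ is the number of factors.

If $\beta\le2\alpha$, the integral is therefore comparable to $(\beta-\alpha)\beta^r\ell(\beta)$. Suppose that $\beta>2\alpha$. Then it is comparable to $\beta^{r+1}\ell(\beta)$ if $r>-1$, and to $\alpha^{r+1}\ell(\alpha)$ if $r<-1$. If $r=-1$, it is comparable to $\log(\beta/\alpha)\,\ell(\sqrt{\alpha\beta})$, because the factors of $\ell$ are positive affine functions of $\log y$.
\end{proof}

\subsection{Doubling sequences}
Here the structure is arbitrary. This subsection is needed only for Theorem \ref{omin}.

\begin{definition}
A \emph{doubling sequence} consists of closed sets $Y_j\ni0$ of pure dimension $k\ge1$, taken from one definable family, with the measures $\nu_j=\mu_{Y_j}/\mu_{Y_j}(B_1)$. We require that there are $C$ and $R_j\to\infty$ such that $\nu_j(B(z,2\rho))\le C\nu_j(B(z,\rho))$ for $z\in Y_j$ and $|z|,\rho\le R_j$.
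\end{definition}

Along a subsequence, $\nu_j$ converges weakly to a doubling measure $\nu$, and $Y_j$ converges to $\supp\nu$ in the local Hausdorff sense. We pass to subsequences freely. We shall also use that a Hausdorff limit of compact sets of dimension at most $k$, taken from a bounded definable family, is definable and has dimension at most $k$ \cite{vdD,LS}.

\begin{proposition}\label{dens}
Let $(Y_j,\nu_j)$ be a doubling sequence. Let $S_j\subset Y_j\cap B_R$ be $k$-dimensional L-regular cells from one definable family, with standard parametrizations $\Phi_j$. Write $\nu_j|_{S_j}=(\Phi_j)_*(J_j\,d\tau)$. Then, along a subsequence, there are an open definable set $\Omega\subset(0,1)^k$, possibly empty, and a continuous function $J\colon\Omega\to(0,\infty)$ such that
\[
J_j\to J\ \text{ locally uniformly on }\Omega,\qquad\nu_j(S_j)\to\int_\Omega J\,d\tau.
\]
\end{proposition}

\begin{proof}
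Let $\omega$ be a weak limit of $J_j\,d\tau$ on $[0,1]^k$. The next claim adapts the usual proof that porous sets are null for doubling measures.

\begin{claim}\label{porous}
If $\Sigma$ is definable and $\dim\Sigma<k$, then $\omega(\Sigma)=0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{porous}]
Split $S_j$ into $k!$ parts according to the order of the widths $w_i$. It suffices to treat the contribution to $\omega$ of one part $S_j'$. We renumber the $\tau_i$ so that $w_1\ge\dots\ge w_k$ on $S_j'$.

By $C^1$ cell decomposition in this order, $\Sigma$ is covered by countably many sets $\{F=0\}$, where $F=\tau_i-h(\tau_1,\dots,\tau_{i-1})$ and $h$ is Lipschitz on $\R^{i-1}$. Fix one such $F$ and regard it as a function on $S_j$. Let $w$ be an $M$-Lipschitz extension of $w_i$ to $\R^n$. By \eqref{param} and the order of the widths,
\begin{equation}\label{F}
|F(x)-F(y)|\lesssim|x-y|/w(x)\qquad(x\in S_j',\ y\in S_j).
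\end{equation}
Put $E=\{x\in S_j';\,|F(x)|<\delta\}$. It is enough to prove that $\nu_j(E)\lesssim1/|\log\delta|$ for small $\delta$, uniformly in large $j$.

Let $4\delta\le s\le1/4$ and $x\in E$. Change the coordinate $\tau_i$ of $x$ by $s$ or $-s$ to obtain a point $y\in S_j$. Then $w(y)=w(x)$ and $|y-x|\le Msw(y)$. For every $x'\in E$ we have $|F(y)-F(x')|\ge s/2$, so \eqref{F} gives
\[
|y-x'|\gtrsim sw(x')\ge s\big(w(y)-M|y-x'|\big).
\]
Hence $\dist(y,E)\simeq sw(y)$. For a small constant $c>0$, the ball $B(y,csw(y))$ therefore lies in $B(x,2Msw(x))$ and in
\[
H_s=\{z\in B_{2R};\ c\,sw(z)<\dist(z,E)<c^{-1}sw(z)\}.
\]
By Vitali's lemma, there are disjoint balls $B(x,2Msw(x))$, $x\in E$, whose fivefold dilates cover $E$. By doubling, each dilate has measure comparable to that of the corresponding ball $B(y,csw(y))$. Thus $\nu_j(E)\lesssim\nu_j(H_s)$. For dyadic $s$ the sets $H_s$ have bounded overlap, and $\nu_j(B_{2R})$ is bounded. Summing over dyadic $s\in[4\delta,1/4]$ gives the estimate.
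\end{proof}

The functions $J_j$ are continuous. They belong to one definable family, the normalizing constant being one more parameter. Let $\Gamma\subset[0,1]^k\times[0,\infty]$ be a Hausdorff limit of the closures of their graphs. It is definable and $\dim\Gamma\le k$. By the intermediate value theorem, its fibres over $(0,1)^k$ are intervals.

So there is a closed definable set $\Sigma$ of dimension less than $k$, containing the boundary of the cube, outside which each fibre is a single point $J(\tau)$. Outside $\Sigma$, the function $J$ is continuous and $J_j\to J$ locally uniformly in $[0,\infty]$. By Fatou's lemma $J<\infty$ almost everywhere, so we may enlarge $\Sigma$ to contain $\{J=\infty\}$. By the claim, $\omega=J\,d\tau$. Take $\Omega=\{\tau\notin\Sigma;\,J(\tau)>0\}$.
\end{proof}

\begin{corollary}\label{V}
If $X$ has pure dimension $d$ and $\mu$ is doubling at $0$, then there is a definable function $V$ with $V(x,r)\simeq\mu(B(x,r))$ for $x\in X$ and small $|x|,r$.
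\end{corollary}

\begin{proof}
Decompose the family $X\cap B(x,r)$ into L-regular cells. For a cell $S$ of dimension $d$, let $J_S$ be the Jacobian of its standard parametrization. Put $V_\delta(x,r)=\sum_S\sup_Q\inf_QJ_S$, where $Q\subset(0,1)^d$ runs over the cubes of side $\delta$. This function is definable, and $\delta^dV_\delta\le\mu(B(x,r))$.

If no $V_\delta$ has the required property, there are $(x_j,r_j)\to0$ with $V_{1/j}(x_j,r_j)\le\mu(B(x_j,r_j))/j$. Apply Proposition \ref{dens} to $Y_j=(X-x_j)/r_j$ and the rescaled cells. For at least one cell, $\Omega\ne\emptyset$. Then $J_S\gtrsim\mu(B(x_j,r_j))$ on a fixed cube, which is a contradiction.
\end{proof}

\begin{corollary}\label{finite}
Let $(Y_j,\nu_j)$ be a doubling sequence, and let $u_j$ be Lipschitz functions with $\int_{B_R}|\nabla u_j|\,d\nu_j\to0$. Along a subsequence, there are Borel partitions $Y_j\cap B_R=E_j^1\cup\dots\cup E_j^N$, with $N$ fixed, and constants $c_j^\alpha$, such that $u_j-c_j^\alpha\to0$ in $\nu_j$-measure on $E_j^\alpha$.
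\end{corollary}

\begin{proof}
It suffices to treat one sequence of cells $S_j$ as in Proposition \ref{dens}. By \eqref{param}, $\nabla(u_j\circ\Phi_j)\to0$ in $L^1_{\rm loc}(\Omega)$. The set $\Omega$ has finitely many components $\Omega^\alpha$. The classical Poincar\'e inequality gives constants with $u_j\circ\Phi_j-c_j^\alpha\to0$ in $L^1_{\rm loc}(\Omega^\alpha)$. For compact $K\subset\Omega$ we have $\nu_j(S_j\setminus\Phi_j(K))\to\int_{\Omega\setminus K}J$, which is small when $K$ is large. So we may take the sets $\Phi_j(\Omega^\alpha)$, together with a remainder whose measure tends to $0$.
\end{proof}

\begin{proposition}\label{blow}
Let $1<p<\infty$ and $\lambda\ge8$. Let $(Y_j,\nu_j)$ be a doubling sequence whose limit $\nu$ satisfies
\begin{equation}\label{smooth}
\inf_c\|f-c\|_{L^p(B_2,\nu)}\lesssim\|Df\|_{L^p(B_{\lambda/2},\nu)}\qquad(f\in C^\infty(\R^n)).
\end{equation}
Then there are no Lipschitz functions $u_j$ and measures $\gamma_j$ on $Y_j$ with the following three properties, where $\osc$ refers to $\nu_j$:
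\begin{itemize}
\item[(a)] $\osc(u_j,B_1)=1$;
\item[(b)] $\int_{B_\lambda}|\nabla u_j|^p\,d\nu_j\to0$;
\item[(c)] $\gamma_j(B_\lambda)\le2$, and $\osc(u_j,B(z,\rho))^p\le\rho^p\gamma_j(B(z,\lambda\rho))$ whenever $z\in Y_j$ and $B(z,\lambda\rho)\subset B_\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that they exist, and apply Corollary \ref{finite} with $R=\lambda$. We may assume that $\nu_j(E_j^1\cap B_1)\ge1/N$, that $c_j^1=0$, and that each $|c_j^\alpha|$ converges in $[0,\infty]$. Let $E_j$ be the union of the $E_j^\alpha$ with $c_j^\alpha\to0$, and let $F_j$ be the union of the others. Then $u_j\to0$ in measure on $E_j$, and $\nu_j(F_j\cap\{|u_j|<b\})\to0$ for some $b>0$. We may also assume that $\nu_j|_{E_j}\to\chi\nu$, where $0\le\chi\le1$. Note that $\int_{B_2}\chi\,d\nu>0$.

Put $T=\supp\nu\cap\overline B_{\lambda/2}$. For small $\rho$, let $Z$ be a maximal $\rho$-separated subset of $T$, and write $B^z=B(z,2\rho)$. Apply (c) to balls of radius $3\rho$ centred at points of $Y_j$ tending to the points of $Z$. By bounded overlap, for large $j$ there are constants $c_{j,z}$ with
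\begin{equation}\label{net}
\sum_{z\in Z}\int_{B^z}|u_j-c_{j,z}|^p\,d\nu_j\lesssim\rho^p.
\end{equation}
Outside a set whose measure tends to $0$, we have $|u_j-c_{j,z}|\ge b/4$ on $E_j$ if $|c_{j,z}|\ge b/2$, and on $F_j$ otherwise. Let $\beta_z\le1$ be the smaller of the $\nu$-means of $\chi$ and of $1-\chi$ on $B^z$. Letting $j\to\infty$ in \eqref{net}, we obtain
\begin{equation}\label{beta}
\sum_{z\in Z}\beta_z\,\nu(B^z)\lesssim\rho^p.
\end{equation}

Let $\psi\ge0$ be smooth, supported in $B_1$ and equal to $1$ on $B_{1/2}$. Near $T$ define the smooth function
\[
f_\rho(x)=\frac{\int\psi((x-y)/\rho)\,\chi(y)\,d\nu(y)}{\int\psi((x-y)/\rho)\,d\nu(y)}.
\]
Since $\nu$ is doubling, $f_\rho\to\chi$ in $L^p(T,\nu)$, and
\[
\min\{f_\rho,1-f_\rho\}+\rho|Df_\rho|\lesssim\beta_z\quad\text{on }T\cap B(z,\rho).
\]
By \eqref{beta}, it follows that $\chi\in\{0,1\}$ almost everywhere on $T$, that $Df_\rho$ is bounded in $L^p(T,\nu)$, and that $\|Df_\rho\|_{L^1(T,\nu)}\lesssim\rho^{p-1}$. As $p>1$, we get $Df_\rho\to0$ weakly in $L^p$. By Mazur's lemma, suitable convex combinations of the $f_\rho$ tend to $\chi$ in $L^p$ while their derivatives tend to $0$ in $L^p$. By \eqref{smooth}, $\chi$ is constant on $B_2$, so $\chi=1$ there.

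Hence $u_j\to0$ in measure on $B_{3/2}$. For $z\in Z\cap B_{5/4}$ this gives
\[
|c_{j,z}|^p\nu_j(B^z)\lesssim\int_{B^z}|u_j-c_{j,z}|^p\,d\nu_j+o(1).
\]
These balls cover $Y_j\cap B_1$ for large $j$. So \eqref{net} gives $\limsup_j\int_{B_1}|u_j|^p\,d\nu_j\lesssim\rho^p$. For small $\rho$ this contradicts (a).
\end{proof}

\section{Main Results}\label{results}

We first treat polynomially bounded structures, where nothing is assumed about the measure.

\begin{theorem}\label{main}
Let $X$ be subanalytic or, more generally, definable in a polynomially bounded structure, and let $1\le p\le\infty$. Then $X$ is $\PP_p$ at $0$ if and only if there are $C\ge1$ and $\eta,\theta\in(0,1)$ such that {\rm(L1)} and {\rm(L2)} hold for all small $t$.
\end{theorem}

\begin{proof}
We begin with the remote balls.

\begin{claim}\label{remote}
Conditions {\rm(R)} and {\rm(L1)} are equivalent.
\end{claim}

\begin{proof}[Proof of Claim \ref{remote}]
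Let $x\in X_t$ and let $r/t$ be small. By Proposition \ref{conic}(b) with $\delta=1/2$, the set $X\cap B(x,r)$ lies between the images of two cylinders $(X_t\cap B(x,r'))\times(t-r',t+r')$, each with $r'\simeq r$. On them, $\mu\simeq\sigma_t\otimes ds$. So (L1) implies (R) by Remark \ref{prod}. Conversely, (R) applied to $u\circ\pi_t$ gives (L1) for a function $u$ on $X_t$.
\end{proof}

If $p=\infty$, then \eqref{A} always holds, by integration along the paths $s\mapsto\pi_s(x)$, and we are done. So let $p<\infty$. By Remark \ref{split}, we may assume (L1) and must show that \eqref{A} is equivalent to (L2).

Partition $X_\varepsilon$ into finitely many definable sets $U_i$, with each isolated point of $X_\varepsilon$ forming one of them. By Proposition \ref{conic}(a), we can take them so small that $U_i(t)=\pi_t(U_i)$ has diameter less than $\eta t$. Then (L1) gives
\begin{equation}\label{tube}
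\osc(u,U_i(t))\lesssim t\|\nabla u\|_{L^p(X_t)}.
\end{equation}
We discard the $U_i$ of measure zero. For the others, Proposition \ref{vol} gives
\[
m_i(t):=\sigma_t(U_i(t))\simeq t^{a_i}|\log t|^{b_i},\qquad b_i\ge0.
\]
If $U_i$ is an isolated point, then $m_i=1$ and $a_i=0$. Otherwise $a_i\ge1$, by Proposition \ref{conic}(a).

Call $i$ \emph{heavy} if $a_i<p-1$ or $a_i=0$, and \emph{light} otherwise. Increasing $\theta$ weakens (L2), so we only consider $\theta<1$ such that $a_i<\theta(p-1)$ whenever $a_i<p-1$. Put $\zeta=t^{\theta(p-1)}$. For small $t$,
\begin{equation}\label{gap}
m_i(t)\ge\zeta\ \text{ for heavy }i,\qquad\sum_{i\text{ light}}m_i(t)\le\zeta/4.
\end{equation}

\begin{claim}\label{nec}
Condition \eqref{A} implies {\rm(L2)}.
\end{claim}

\begin{proof}[Proof of Claim \ref{nec}]
Let $u$ be as in (L2). Put $N=\|u\|^p_{L^p(X_t)}$ and $G=t^p\|\nabla u\|^p_{L^p(X_t)}$. Let $\delta>0$ be small, and let $t\le\delta$ be small in terms of $\delta$. Below, only the constants $C_\delta$ depend on $\delta$.

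Let $\phi=0$ on $[0,\delta]$, $\phi=1$ on $[1/2,\infty)$, and $\phi(s)=\log(s/\delta)/\log(1/2\delta)$ in between. Apply \eqref{A} with $R=t$ to $v(x)=\phi(|x|/t)\,u(\pi_tx)$. On $\{t/2<|x|<t\}$ we have $v=u\circ\pi_t$, so \eqref{half} gives $\osc(v,X\cap B_t)^p\gtrsim tN$. Using Proposition \ref{conic}(b),(c) and dividing by $t$, we obtain
\begin{equation}\label{cut}
N\lesssim C_\delta G+\int_\delta^{1/2}|\phi'(s)|^p\,\|u\circ\pi_t\|^p_{L^p(X_{st})}\,ds.
\end{equation}
Let $c_i$ be the mean of $u$ on $U_i(t)$. By \eqref{tube} and Proposition \ref{conic}(a),
\[
\|u\circ\pi_t\|^p_{L^p(X_{st})}\lesssim G+\sum_i|c_i|^pm_i(st).
\]
If $i$ is heavy, then $u$ vanishes on half of $U_i(t)$, by \eqref{gap}. So \eqref{half} and \eqref{tube} give $|c_i|^pm_i(st)\lesssim|c_i|^pm_i(t)\lesssim G$. If $i$ is light, we use $|c_i|^pm_i(t)\le N$ and $m_i(st)\lesssim s^{a_i}m_i(t)$, the latter because $|\log st|\le2|\log t|$. Thus \eqref{cut} becomes
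\[
N\lesssim C_\delta G+\frac{N}{\log^p(1/2\delta)}\sum_{i\text{ light}}\int_\delta^{1/2}s^{a_i-p}\,ds.
\]
For light $i$, either $a_i>p-1$, or $a_i=p-1$ and $p>1$. In both cases the coefficient of $N$ on the right tends to $0$ with $\delta$. Fixing $\delta$ small enough, we get $N\lesssim G$.
\end{proof}

\begin{claim}\label{suf}
Condition {\rm(L2)} implies \eqref{A}.
\end{claim}

\begin{proof}[Proof of Claim \ref{suf}]
Let $u$ be Lipschitz on $X$. Put $t_k=2^{-k}R$ and $A_k=X\cap\{t_{k+1}\le|x|<t_k\}$. Let $g$ and $g_k$ be the $L^p$ norms of $\nabla u$ on $X\cap B_R$ and on $A_k\cup A_{k+1}$. Then $\sum_kg_k^p\le2g^p$.

\emph{Case 1: no index is heavy.} Then $\sigma_t(X_t)\le\zeta$. Given a function on $X_t$, subtract a median and apply (L2) to the positive and negative parts. This gives \eqref{G}. By Remark \ref{prod} and Proposition \ref{conic}, we have, with $q=1/2$ and $l\le k$,
\begin{equation}\label{shell}
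\begin{gathered}
\osc(u,A_k\cup A_{k+1})\lesssim t_kg,\\
\mu(A_{k+1})\simeq\mu(A_k),\qquad\mu(A_k)\lesssim q^{k-l}\mu(A_l).
\end{gathered}
\end{equation}
Let $c_k$ be the mean of $u$ on $A_k$. Then $|c_{l+1}-c_l|\lesssim t_lg\,\mu(A_l)^{-1/p}$, and so
\[
\|u-c_0\|_{L^p(A_k)}\lesssim Rg\sum_{l\le k}2^{-l}q^{(k-l)/p}.
\]
Summing over $k$ gives \eqref{A}.

\emph{Case 2: some index is heavy.} Fix a heavy index $i$. Let $A_k'=A_k\cap\bigcup_sU_i(s)$, let $\mu_k=\mu(A_k')\simeq t_km_i(t_k)$, and let $c_k$ be the mean of $u$ on $A_k'$. By \eqref{tube} and Remark \ref{prod},
\[
\|u-c_k\|_{L^p(A_k')}+|c_{k+1}-c_k|\,\mu_k^{1/p}\lesssim t_kg_k.
\]
Moreover $c_k\to u(0)$, and $\mu_k/\mu_l\lesssim2^{(l-k)(a_i+1)}$ for $l\ge k$. For $v=u-u(0)$ we obtain
\[
\|v\|_{L^p(A_k')}\lesssim t_k\sum_{l\ge k}2^{-(l-k)(1-(a_i+1)/p)}g_l\lesssim t_kg.
\]
In the last step, the coefficients decay geometrically if $a_i<p-1$. Otherwise $a_i=0$ and $p=1$, and we use $\sum_lg_l\le2g$.

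Let $D_t$ be the union of the $U_i(t)$ with $i$ heavy. Summing over $k$ and over these $i$, we find
\begin{equation}\label{heavy}
\int_0^R\|v\|^p_{L^p(D_t)}\,dt\lesssim R^pg^p.
\end{equation}
Put $h=(4/\zeta)^{1/p}\|v\|_{L^p(D_t)}$. By Chebyshev's inequality and \eqref{gap}, we have $\sigma_t(\{|v|>h\})\le\zeta/2$ and $\zeta\le\sigma_t(X_t)$. So (L2) applies to $(|v|-h)_+$, and
\[
\|v\|_{L^p(X_t\setminus D_t)}\le Ct\|\nabla u\|_{L^p(X_t)}+h(\zeta/4)^{1/p}=Ct\|\nabla u\|_{L^p(X_t)}+\|v\|_{L^p(D_t)}.
\]
We integrate the $p$-th power over $t<R$. With \eqref{heavy} and Proposition \ref{conic}(c), this gives \eqref{A}.
\end{proof}

The three claims prove the theorem.
\end{proof}

By Proposition \ref{vol}, there is a number $\kappa$ with $\mu(B_t)=t^{\kappa+o(1)}$. If $X$ has pure dimension $d$, then $\kappa\ge d$.

\begin{corollary}\label{cor}
Let $X$ be as in Theorem \ref{main}. For every $p$, if $X$ is $\LP_p$ at $0$, then it is $\PP_p$ at $0$. If the link is connected, the converse holds in each of the following cases:
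\begin{itemize}
\item[(i)] $1\le p\le\kappa$;
\item[(ii)] $p=\infty$;
\item[(iii)] $\mu$ is doubling at $0$, and $p\in[1,\infty]$ is arbitrary.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{half}, condition \eqref{G} implies (L2), which gives the first assertion. For the converse we know (L1) and (L2), and we need \eqref{G}. We may assume that the link is not a point, so that it has no isolated points.

We have $\kappa=1+\min_ia_i$. So in case (i) no index is heavy, and \eqref{G} was obtained in Case 1 above. In cases (ii) and (iii) we apply Remark \ref{chain} to $E=X_t$. In case (iii) its hypothesis holds because, by Proposition \ref{conic}(b) and doubling, $t\,\sigma_t(B(x,\eta t/4))\simeq\mu(B_t)$ for all $x\in X_t$.
\end{proof}

By Proposition \ref{lne}, case (ii) contains the theorem of Mendes and Sampaio. We now turn to arbitrary structures, where Proposition \ref{conic}(b) is no longer available.

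\begin{theorem}\label{omin}
Let $X$ be definable in any o-minimal structure, of pure dimension and with connected link. Assume that $\mu$ is doubling at $0$, and let $1<p<\infty$. Then $X$ is $\PP_p$ at $0$ if and only if it is $\LP_p$ at $0$.
\end{theorem}

\begin{proof}
Let $\dim X=k+1$. If $k=0$, the germ is a Lipschitz arc and both properties hold. So let $k\ge1$.

Along a definable arc tending to $0$, the unit tangent and the unit secant have the same limit. By curve selection, the gradient of $|x|$ on the regular part of $X$ therefore has norm tending to $1$ at $0$. The coarea formula gives $\mu\simeq\int\sigma_s\,ds$ near $0$. Put $W(x,r)=\sigma_{|x|}(B(x,r))$.

\begin{claim}\label{transport}
Let $\epsilon>0$, and let $t$ be small in terms of $\epsilon$. For all $x\in X_t$, $0<r\le t$ and $s\in[t/2,2t]$, there are $x'\in X_s$ and $0<r'\le s$ such that:
\begin{itemize}
\item[(i)] $|(x',r')-\frac st(x,r)|\le\epsilon|s-t|$;
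\item[(ii)] $W(x',r')\lesssim W(x,r)$ if $s\le t$, and $W(x,r)\lesssim W(x',r')$ if $s\ge t$;
\item[(iii)] $\mu(B(x',r'))\simeq\mu(B(x,r))$ if $r/2\le r'\le2r$.
\end{itemize}
The implied constants do not depend on $\epsilon$.
\end{claim}

\begin{proof}[Proof of Claim \ref{transport}]
We first replace (ii) and (iii) by stronger conditions which are definable.

Decompose $X_{|x|}\cap B(x,r)$ into L-regular cells. Project those of dimension $k$ to $\R^k$, and translate the images so that they are disjoint. This gives a definable family of subsets of $\R^k$, of diameter $\lesssim r$ and volume $\simeq W(x,r)$.

Now, for $i=1,\dots,k$ in turn, replace the intersection with each line parallel to the $i$-th axis by the interval $0<y_i<\ell$, where $\ell$ is the length of that intersection. Each step is definable, since a definable subset of a line is a finite union of intervals. Each step preserves the volume, and also the stability under lowering the coordinates already treated. We obtain a definable family $D(x,r)\subset(0,Cr)^k$, of volume $\simeq W(x,r)$, such that
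\begin{equation}\label{down}
y\in D(x,r)\ \text{ and }\ 0<y_i'\le y_i\text{ for all }i\quad\Longrightarrow\quad y'\in D(x,r).
\end{equation}
We replace (ii) by the corresponding inclusions between $D(x',r')$ and $D(x,r)$.

Let $V$ be given by Corollary \ref{V}. By doubling, there is an integer $Q$ with $V(x,r)\gtrsim r^{Q-1}$. We replace the conclusion of (iii) by $2^{-Q}\le V(x',r')/V(x,r)\le2^Q$.

The set of pairs $(x,r)$ for which the new statement fails for some $s$ is definable. Suppose that it contains pairs with $|x|$ arbitrarily small. Then it contains a definable arc $\gamma(t)=(x(t),r(t))$ with $|x(t)|=t$. We reach a contradiction by showing that $(x',r')=\gamma(s)$ works for the pair $\gamma(t)$ when $t$ is small.

The functions $\gamma'(t)$ and $\gamma(t)/t$ have the same finite limit, which gives (i). A positive definable function that tends to $0$ with $t$ is increasing near $0$. Applied to $V\circ\gamma$ and to $r^Q/(V\circ\gamma)$, this gives (iii).

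If (ii) fails for arbitrarily small parameters, there are definable functions $t(s)\in(s,2s]$ and
\[
y(s)\in D(\gamma(s))\setminus D(\gamma(t(s))),
\]
defined for all small $s$. The coordinates of $y$ are positive and tend to $0$, so they are increasing. Thus $y_i(s)\le y_i(t(s))$ for all $i$. Since $y(t(s))\in D(\gamma(t(s)))$, this contradicts \eqref{down}.
\end{proof}

\begin{claim}\label{slice}
For $x\in X_t$ and $0<r\le t$, we have $rW(x,r)\simeq\mu(B(x,r))$.
\end{claim}

\begin{proof}[Proof of Claim \ref{slice}]
Apply Claim \ref{transport} with $\epsilon=1$ and $|s-t|\le r/8$. Then $|x'-x|$ and $|r'-r|$ are at most $2|s-t|$, so $B(x,r/2)\subset B(x',r')\subset B(x,2r)$. Integrating (ii) over $s\le t$ and over $s\ge t$ gives
\[
\mu\big(B(x,r/2)\cap\{y;\,t-r/8<|y|<t\}\big)\lesssim rW(x,r)\lesssim\mu(B(x,2r)).
\]
The set on the left contains $B(x',r/16)$, where $x'$ is the point obtained for $s=t-r/16$. Doubling finishes the proof.
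\end{proof}

Let $x_j\in X$, with $t_j=|x_j|\to0$ and $r_j/t_j\to0$. The sets $(X-x_j)/r_j$ form a doubling sequence. By Claim \ref{slice}, so do the sets $(X_{t_j}-x_j)/r_j$. Along a subsequence they have limit measures $\nu$ and $\nu'$, and $x_j/t_j\to e$. The measure $\nu'$ is supported in $e^\perp$. We identify $\R^n$ with $e^\perp\times\R$.

\begin{claim}\label{product}
We have $\nu\simeq\nu'\otimes ds$.
\end{claim}

\begin{proof}[Proof of Claim \ref{product}]
Let $(z,a)\in\supp\nu$, and choose $y_j\in X$ with $(y_j-x_j)/r_j\to(z,a)$. Let $\rho>0$ and $a'\in\R$. Apply Claim \ref{transport} to the pair $(y_j,\rho r_j)$, with $s=t_j+a'r_j$ and with $\epsilon\to0$ slowly. We get points $y_j'\in X_s$ with $(y_j'-x_j)/r_j\to(z,a')$, and radii $r_j'$ with $r_j'/r_j\to\rho$. It follows that $\supp\nu=\supp\nu'\times\R$.

For $a'=0$, item (iii) and Claim \ref{slice} give $\mu(B(y_j,\rho r_j))\simeq\rho r_jW(y_j',r_j')$. Divide by $\mu(B(x_j,r_j))\simeq r_jW(x_j,r_j)$ and let $j\to\infty$. Since the measures are doubling,
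\[
\nu\big(B((z,a),\rho)\big)\simeq\rho\,\nu'(B(z,\rho))\simeq(\nu'\otimes ds)\big(B((z,a),\rho)\big),
\]
with constants independent of $z$, $a$ and $\rho$. The claim follows by differentiation of measures.
\end{proof}

\begin{claim}\label{remote2}
Conditions {\rm(R)} and {\rm(L1)} are equivalent.
\end{claim}

\begin{proof}[Proof of Claim \ref{remote2}]
Suppose that one of them holds with constant $C\ge1$ and that the other fails. Put $\lambda=8C$. For each $j\ge2\lambda$ there are $y\in X$ with $|y|\le1/j$, a radius $R\le|y|/j$, and a Lipschitz function $u$ on $Y$ which violates \eqref{PI} on $B(y,R)$ with constant $j$. Here $Y=X$ if (R) fails, and $Y=X_{|y|}$ if (L1) fails.

For $\delta>0$, let $K_j$ be the supremum of
\[
\frac{\osc(u,Y\cap B(x,r))^p}{r^p\int_{B(x,\lambda r)}(|\nabla u|^p+\delta)\,d\mu_Y}
\]
over all $x\in Y$ and $r>0$ with $B(x,\lambda r)\subset B(y,\lambda R)$. It is finite because $u$ is Lipschitz. We choose $\delta$ so small that $K_j\ge j^p$, and we choose $(x_j,r_j)$ where the quotient is at least $K_j/2$. Then $x_j\to0$ and $r_j/|x_j|\to0$.

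Transfer $u$ to $Y_j=(Y-x_j)/r_j$, and multiply it by a constant so that the resulting function $u_j$ satisfies (a) of Proposition \ref{blow}. Let $\delta_j$ be the correspondingly rescaled value of $\delta$. Then $\gamma_j=K_j(|\nabla u_j|^p+\delta_j)\nu_j$ satisfies (c), and (b) follows because $K_j\to\infty$.

It remains to verify \eqref{smooth} for the limit of this sequence. Consider $\nu$ and $\nu'$ for the points $x_j$ and radii $r_j$. If (L1) holds, it passes to the limit, so for smooth $f$,
\[
\inf_c\|f-c\|_{L^p(B_2,\nu')}\le2C\|Df\|_{L^p(\overline B_{2C},\nu')}.
\]
Claim \ref{product} and the argument of Remark \ref{prod} then give \eqref{smooth} for $\nu$. If (R) holds, then $\nu$ satisfies the analogous inequality with the balls $B_3$ and $\overline B_{3C}$. Applying it to functions independent of $s$, and using Claim \ref{product}, we get \eqref{smooth} for $\nu'$. In both cases Proposition \ref{blow} is contradicted.
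\end{proof}

Suppose that $X$ is $\PP_p$ at $0$. Then (L1) holds. By Claim \ref{slice} and doubling, Remark \ref{chain} applies to $X_t$ and gives \eqref{G}. So $X$ is $\LP_p$ at $0$.

Conversely, suppose that $X$ is $\LP_p$ at $0$. Then (R) holds. Put $t_l=2^{-l}R$ and $A_l=X\cap\{t_{l+1}\le|x|<t_l\}$. By the topological conic structure, $A_l\cup A_{l+1}$ is connected. So Remark \ref{chain} gives the first estimate in \eqref{shell}, with $g=\|\nabla u\|_{L^p(X\cap B_{C'R})}$ for some constant $C'$. Each $A_l$ contains a ball of $X$ of radius $t_l/4$, so $\mu(A_l)\ge c\mu(B_{t_l})$ for some $c>0$. This gives the other two estimates, with $q=1-c$. The summation following \eqref{shell} now proves \eqref{A}. Therefore $X$ is $\PP_p$ at $0$.
\end{proof}

We close with two examples. The first shows that the range of exponents in Corollary \ref{cor} cannot be enlarged.

\begin{example}\label{ex1}
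Let $d\ge3$. For $0<t\le1$ put
\[
D_t=\{(\xi,y)\in\R^2;\ |\xi|\le2,\ 0\le y\le\max\{|\xi|-1,t\}\}\times[0,1]^{d-3}.
\]
Let $X\subset\R^d$ consist of $0$ and the points $t(1,w)/|(1,w)|$ with $w\in D_t$. This set is closed and semialgebraic, has pure dimension $d$ and connected link, and has $\kappa=d$. The link $X_t$ is uniformly bi-Lipschitz to $tD_t$. We show that, for $d<p<\infty$, it is $\PP_p$ but not $\LP_p$ at $0$.

The function $u=\max\{-1,\min\{\xi,1\}\}$ has $\osc(u,D_t)\simeq1$ and $\|\nabla u\|^p_{L^p(D_t)}=2t$. So \eqref{G} fails.

Next, let $E$ be the product of a box with a translate of $\{a\le\xi\le b,\ 0\le y\le f(\xi)\}$, where $f$ is monotone and $1$-Lipschitz. Then
\begin{equation}\label{mono}
\osc(u,E)\lesssim\operatorname{diam}(E)\,\|\nabla u\|_{L^p(E)}.
\end{equation}
To see this, substitute $y=\tau f(\xi)$ and average in all variables except $\xi$, as in Remark \ref{prod}. This reduces \eqref{mono} to functions $v(\xi)$ and the measure $f\,d\xi$. If, say, $f$ is increasing, then $|v(\xi)-v(b)|^pf(\xi)\le(b-a)^{p-1}\int_a^b|v'|^pf$, which suffices.

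The intersection of $D_t$ with a coordinate cube of side at most $1$ is such a set $E$. So (L1) holds. The two halves $D_t\cap\{\pm\xi\ge0\}$ are also of this form. Choose $\theta<1$ with $\theta(p-1)>d-1$. For small $t$, a function as in (L2) vanishes on most of each half. So \eqref{half} and \eqref{mono} give (L2), and $X$ is $\PP_p$ at $0$ by Theorem \ref{main}.
\end{example}

By Miller's dichotomy \cite{Mi}, an o-minimal structure that is not polynomially bounded defines the exponential function. The second example therefore shows that Theorem \ref{main} fails in every such structure, and that doubling cannot be dropped from Theorem \ref{omin}.

\begin{example}\label{ex2}
Let $\Lambda=\{z=(t,\xi);\,0\le t\le1/2,\ |\xi|\le t\}$. Put $h(z)=\exp((|\xi|-1)/t^2)$, with $h(0)=0$, and
\[
X'=\{(z,y);\ z\in\Lambda,\ 0\le y\le h(z)\}\subset\R^3.
\]
Let $X$ be the image of $X'$ under the bi-Lipschitz map $x\mapsto tx/|x|$. The link $X_t$ corresponds to the slice of $X'$ with first coordinate $t$. We show that, for every $p<\infty$, the set $X$ is $\PP_p$ at $0$ and (L1) fails.

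On the slice, take $u=\max\{-1,\min\{\xi/t^2,1\}\}$, and let $B$ be the ball of radius $r=t^{3/2}$ centred at $\xi=y=0$. Then
\[
\|\nabla u\|_p^p\lesssim t^{2-2p}e^{-1/t^2},\qquad\osc(u,B)^p\gtrsim r\,e^{-1/t^2}e^{1/(4\sqrt t)}.
\]
So (L1) fails.

Now take a small ball of $X'$, with centre $(z_0,y_0)$ near $0$ and radius $r$. The Lipschitz constant of $h$ tends to $0$ near the origin. If $r\le h(z_0)$, the map $(z,y)\mapsto(z,yh(z_0)/h(z))$ is uniformly bi-Lipschitz from the part of $X'$ over $B(z_0,10r)$ onto a convex set. In this case \eqref{PI} is classical.

If $r>h(z_0)$, then $h\lesssim r$ on $\Lambda\cap B(z_0,10r)$. Averaging in $y$ reduces \eqref{PI} to the same inequality for functions $v(z)$ and the measure $h\,dz$ on $\Lambda$. Let $c$ be the Lebesgue mean of $v$ on $B'=B(z_0+(4r,0),r)\subset\Lambda$. Since $\partial_th\ge|\partial_\xi h|$, the function $h$ increases along every segment from a point $z\in\Lambda\cap B(z_0,r)$ to a point of $B'$. Integrating along these segments gives
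\[
h(z)^{1/p}|v(z)-c|\lesssim\int_{\Lambda\cap B(z_0,10r)}\frac{h(w)^{1/p}|\nabla v(w)|}{|w-z|}\,dw.
\]
Young's convolution inequality now yields \eqref{PI}. Hence $X'$, and with it $X$, is $\PP_p$ at $0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BM} L. Birbrair and T. Mostowski, \emph{Normal embeddings of semialgebraic sets}, Michigan Math. J. 47 (2000).

\bibitem{BG} E. Bombieri and E. Giusti, \emph{Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math. 15 (1972).

\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000).

\bibitem{vdD} L. van den Dries, \emph{Limit sets in o-minimal structures}, in: O-minimal Structures (Lisbon 2003), Cuvillier, 2005.

\bibitem{DS} L. van den Dries and P. Speissegger, \emph{O-minimal preparation theorems}, in: Model Theory and Applications, Quad. Mat. 11 (2002).

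\bibitem{DJS} E. Durand-Cartagena, J. A. Jaramillo and N. Shanmugalingam, \emph{The $\infty$-Poincar\'e inequality in metric measure spaces}, Michigan Math. J. 61 (2012).

\bibitem{GS} A. Grigor'yan and L. Saloff-Coste, \emph{Stability results for Harnack inequalities}, Ann. Inst. Fourier 55 (2005).

\bibitem{HaK} P. Haj{\l}asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000).

\bibitem{HeK} J. Heinonen and P. Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. 181 (1998).

\bibitem{KP} K. Kurdyka and A. Parusi\'nski, \emph{Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture}, Adv. Stud. Pure Math. 43 (2006), 137--177.

\bibitem{LS} J.-M. Lion and P. Speissegger, \emph{A geometric proof of the definability of Hausdorff limits}, Selecta Math. 10 (2004).

\bibitem{MS} R. Mendes and J. E. Sampaio, \emph{On the link of Lipschitz normally embedded sets}, arXiv:2101.05572.

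\bibitem{Mi} C. Miller, \emph{Exponentiation is hard to avoid}, Proc. Amer. Math. Soc. 122 (1994).

\bibitem{Mo} F. Mosca, \emph{Harmonic functions near isolated subanalytic singularities: generalized horns and regular blow-up}, arXiv:2611.31091.

\bibitem{Ng} N. Nguyen, \emph{On a link criterion for Lipschitz normal embeddings among definable sets}, Math. Nachr. 296 (2023).

\bibitem{Sa} J. E. Sampaio, \emph{Local vs. global Lipschitz geometry}, arXiv:2305.11830.

\bibitem{VV1} A. Valette and G. Valette, \emph{Poincar\'e inequality on subanalytic sets}, J. Geom. Anal. 31 (2021); arXiv:2010.11529.

\bibitem{VV2} A. Valette and G. Valette, \emph{Uniform Poincar\'e inequality in o-minimal structures}, arXiv:2111.05019.

\bibitem{V} G. Valette, \emph{Poincar\'e duality for $L^p$ cohomology on subanalytic singular spaces}, Math. Ann. 380 (2021); arXiv:2001.05186.

\end{thebibliography}

\end{document}
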